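\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\setn}{\mathcal{N}}

\title{A Short Proof of Dong's Theorem on\\
Zero-free Intervals of Flow Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(1,\xi_k)$ be the largest interval of this form in $(1,2)$ that
contains no flow root of any bridgeless graph with at most $k$ vertices
of degree above $3$. Dong proved that $\xi_k$ is determined by an explicit
finite set of graphs on $k$ vertices, and computed it for $k\le5$.
We give a short, self-contained proof, which also shows that
$\xi_2>\xi_3>\xi_4>\cdots$. We then give a short proof of the theorem of
Zhang and Dong that a real-rooted flow polynomial has all its roots in
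$\{1,2,3\}$.
\end{abstract}

\section{Introduction}

All graphs are finite, with loops and multiple edges permitted.
We write $F(G,\lambda)$ for the flow polynomial of $G$, call its zeros the
{\it flow roots} of $G$, and write $W(G)$ for the set of vertices of degree
at least $4$.

In dual form, a theorem of Birkhoff and Lewis~\cite{bir} says that a
bridgeless plane graph with $|W(G)|\le1$ has no flow root in $(1,2)$.
Jackson~\cite{jac2} removed the planarity assumption. With no restriction
on $W(G)$, Wakelin~\cite{wak} obtained the zero-free interval $(1,32/27]$,
which Jackson~\cite{jac1} had found for chromatic polynomials.

Dong~\cite{dong} settled the case of an arbitrary bound on $|W(G)|$.
For a bridgeless graph $G$, let $\eta(G)$ be its least flow root in $(1,2)$,
or $2$ if there is none. For a family of such graphs, let $\eta$ be the
infimum over its members, with $\eta(\emptyset)=2$. Put
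$\xi_k=\eta(\Psi_k)$, where $\Psi_k$ consists of the connected bridgeless
graphs with $|W(G)|\le k$.
To {\it expand} an edge $e=uv$ is to replace it by a new vertex $w$, two
edges $uw$ and two edges $wv$. The resulting graph is denoted by $G(e)$.
Let $Z_j$ consist of two vertices joined by $j$ edges. Let $\Theta$ be the
family of graphs obtained from $Z_3$ by zero or more expansions, and
$\Theta_k$ the finite set of its members with $k$ vertices.
Dong's theorem (see also \cite[Section~4]{survey}) is that
\[
\xi_k=\eta(\Theta_k)\qquad\text{for all }k\ge0.
\]
It gives $\xi_0=\xi_1=\xi_2=2$, $\xi_3=1.430\ldots$, $\xi_4=1.361\ldots$ and
$\xi_5=1.317\ldots$.

Our main aim is a simpler proof of this theorem. The proof in~\cite{dong}
sets up four reduction rules, with signs depending on numbers of blocks,
and eliminates the vertices of small degree. It describes the irreducible
graphs by parity conditions, and then identifies this auxiliary family with
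$\Theta$ through three lemmas and an induction. It also relies on Wakelin's
theorem.
Here the work is done by one statement, Lemma~\ref{key}: if a smallest
counterexample is cut at two vertices into two sides with at least two edges
each, then both sides are bridgeless, one is a series composition, and the
other is a parallel composition. Applied twice, this exhibits an expansion,
so the definition of $\Theta$ is verified directly (Section~\ref{sec3}).
We never count blocks, and we need neither the auxiliary family, nor a
reduction for vertices of small degree, nor Wakelin's theorem.
In Section~\ref{sec4} we deduce Dong's theorem, with strict monotonicity,
and compute the values by hand.

Several ingredients are borrowed. The study of a smallest counterexample
through its $2$-vertex cuts goes back to Jackson~\cite{jac1}, whose
generalised triangles are the planar duals of the graphs in $\Theta$.
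Dong and Koh~\cite{dk} extended his reduction to minor-closed classes;
note that $\Psi_k$ is not closed under contraction.
Jackson and Sokal~\cite{js} explained the constant $32/27$ by series and
parallel reduction. The identities of Section~\ref{sec2}, which we reprove,
all occur in~\cite{dong}. So does the idea, used in Lemma~\ref{key},
of replacing one side of a cut by a double edge.

The other result of~\cite{dong} concerns bridgeless graphs whose flow roots
are real but not all in $\{1,2,3\}$: such a graph must have $|E|\ge|V|+17$
and at least nine flow roots in $(1,2)$. Zhang and Dong~\cite{zd} have since
shown that no such graph exists. Section~\ref{sec5}, which is independent
of Sections~\ref{sec3} and~\ref{sec4}, gives a shortened version of their
proof.

\section{Some elementary results on splits}\label{sec2}

We use the following textbook facts~\cite{tut}. For a prime $p$, the number
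$F(G,p)$ counts the nowhere-zero $\mathbb Z_p$-flows on any orientation of
$G$. The polynomial $F$ is multiplicative over blocks, is zero exactly when
$G$ has a bridge, and satisfies $F(G)=F(G/e)-F(G-e)$ if $e$ is not a loop.
Put
\[
x=\lambda-1,\qquad y=2-\lambda,\qquad
Q(G)=(-1)^{|E(G)|-|V(G)|}F(G,\lambda).
\]
Then $Q(Z_2)=x$, $Q(Z_3)=xy$, and for every non-loop edge $e$,
\begin{equation}\label{dc}
Q(G)=Q(G-e)+Q(G/e).
\end{equation}

A {\it split} of $G$ at two distinct vertices $u,v$ is a pair $(A,B)$ of
edge-disjoint subgraphs, each with at least one edge, such that
$A\cup B=G$ and $V(A)\cap V(B)=\{u,v\}$. We call $A$ and $B$ {\it sides}
of $G$, each the {\it complement} of the other, and call $u,v$ their
{\it terminals}. The graphs $A^+$, $A^{++}$ and $A/uv$ are obtained from $A$
by adding one edge $uv$, by adding two such edges, and by identifying $u$
with $v$ (keeping all edges), respectively.

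\begin{lem}\label{formula}
For every split $(A,B)$ of $G$,
\begin{equation}\label{split}
Q(G)=Q(A)Q(B)+\frac{Q(A^+)Q(B^+)}{x}.
\end{equation}
\end{lem}

\begin{proof}
Orient $G$ and let $p$ be a prime. Let $N_A(t)$ count the maps
$E(A)\to\mathbb Z_p\setminus\{0\}$ with net outflow $t$ at $u$, $-t$ at $v$
and $0$ elsewhere. Then $N_A(0)=F(A,p)$. By scaling, the numbers $N_A(t)$
with $t\ne0$ are equal, and their sum is $F(A^+,p)$. Hence
\[
F(G,p)=\sum_t N_A(t)N_B(-t)=F(A,p)F(B,p)+\frac{F(A^+,p)F(B^+,p)}{p-1}.
\]
This holds for all primes, so it holds identically. On passing from $F$ to
$Q$, the three terms acquire the same sign.
\end{proof}

Taking $B=Z_2$ gives
\begin{equation}\label{double}
Q(A^{++})=xQ(A)+yQ(A^+).
\end{equation}
Let $D$ be the side formed by the four new edges of an expansion.
Then $Q(D)=-x^2$, and $Q(D^+)=Q(D)+Q(Z_4)=xy^2$ by (\ref{dc}) and
(\ref{double}). So, for a loopless graph $G$ with at least two edges,
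\begin{equation}\label{expand}
Q(G(e))=y^2Q(G)-x^2Q(G-e).
\end{equation}

A graph is {\it separable} if it is disconnected or is the union of two
edge-disjoint subgraphs, each with at least one edge, that share exactly one
vertex. A non-separable graph with at least two edges has no loop and no
bridge.

Suppose that a side $A$ with terminals $u,v$ is the union of edge-disjoint
subgraphs $A_1,A_2$, each with at least one edge. We say that $A$ is
\begin{itemize}
\item {\it series}, with {\it parts} $A_1,A_2$, if $u\in V(A_1)$,
$v\in V(A_2)$ and $V(A_1)\cap V(A_2)=\{w\}$ for some $w\notin\{u,v\}$;
\item {\it parallel}, with {\it parts} $A_1,A_2$, if
$V(A_1)\cap V(A_2)=\{u,v\}$.
\end{itemize}

\begin{lem}\label{sides}
Let $(A,B)$ be a split of a non-separable graph $G$ at $u,v$.
\begin{enumerate}
\item $A$ is connected, and $A^+$ and $A^{++}$ are non-separable.
\item If $A$ is separable, then $A$ is series. If $A/uv$ is separable, then
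$A$ is parallel.
\item If $A$ is series (respectively, parallel), then each of its parts is
a side of $G$ whose complement is series (respectively, parallel).
\item $A$ is not both series and parallel.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every component of $A$ contains a terminal. If there were two
components, one with an edge would meet the rest of $G$ in a single vertex.
A separation of $A^+$ or $A^{++}$ at a vertex has the new edges in one
piece, and replacing them by $B$ would separate $G$.

(ii) Separate $A$ at a vertex $w$. Each piece contains a terminal other than
$w$, since otherwise it meets the rest of $G$ only in $w$. So $A$ is series.
For the same reason $A/uv$ can be separated only at the identified vertex,
and such a separation shows that $A$ is parallel.

(iii) The pair $(A_1,A_2\cup B)$ is a split at $u,w$ in the series case and
at $u,v$ in the parallel case. Its second side has parts $A_2$ and $B$.
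The argument for $A_2$ is symmetric.

(iv) By (iii) and (i), each part of a parallel side contains a $u$--$v$
path, and these two paths are internally disjoint. In a series side, every
$u$--$v$ path passes through $w$.
\end{proof}

\section{A theorem on smallest counterexamples}\label{sec3}

In this section we fix $k\ge1$ and $\lambda\in(1,2)$, so that $0<x,y<1$ and
$Q(G)$ is a real number. Let $\setn_k$ be the family of non-separable graphs
with at least two edges and with $|W(G)|\le k$. Call $G\in\setn_k$
{\it critical} if $Q(G)\le0$, but $Q(H)>0$ for every $H\in\setn_k$ with
fewer edges.

\begin{lem}\label{key}
Let $(A,B)$ be a split of a critical graph $G$ in which each side has at
least two edges. Then both sides are bridgeless, one is series, and the
other is parallel.
\end{lem}

\begin{proof}
The graphs $A^+$ and $B^+$ are non-separable and have fewer edges than $G$.
As the sides are connected, no vertex has larger degree in $A^+$ or $B^+$
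than in $G$. So $Q(A^+),Q(B^+)>0$, and (\ref{split}) forces $Q(A)Q(B)<0$.
In particular, both sides are bridgeless. Say
\[
Q(A)<0<Q(B).
\]
Since $G$ is critical, $A$ is separable, and hence series.

Suppose that $B$ is not parallel. Then $B/uv$ is non-separable, and
$B\ne Z_2$. Being connected, loopless and bridgeless, $B$ therefore has at
least three edges. Each terminal has degree at least $2$ in each side.
Thus $u,v\in W(G)$, and so $A^{++}$ and $B/uv$ lie in $\setn_k$. Both have
fewer edges than $G$, whence
\[
Q(A^{++})>0\qquad\text{and}\qquad Q(B^+)=Q(B)+Q(B/uv)>yQ(B).
\]
Now (\ref{split}) and (\ref{double}) give
\[
xQ(G)>\bigl(xQ(A)+yQ(A^+)\bigr)Q(B)=Q(A^{++})Q(B)>0,
\]
a contradiction.
\end{proof}

\begin{lem}\label{grow}
Let $A$ be a side of a critical graph. If the complement of $A$ is parallel,
then $A$ is obtained from a single edge joining its terminals by zero or
more expansions.
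\end{lem}

\begin{proof}
We use induction on $|E(A)|$, applying Lemma~\ref{sides} freely.
If $A$ has one edge, that edge joins the terminals $u,v$. Otherwise $A$ is
bridgeless and series by Lemma~\ref{key}. Let its parts $A_1,A_2$ meet at
$w$. Each $A_i$ has at least two edges, since $A$ is bridgeless, and has a
series complement. So each $A_i$ is parallel, again by Lemma~\ref{key}.

The four parts of $A_1$ and $A_2$ have parallel complements. By induction,
they arise by expansions from two edges $uw$ and two edges $wv$. These four
edges form the expansion of an edge $uv$.
\end{proof}

\begin{theo}\label{critical}
Every critical graph $G$ belongs to $\Theta$ and has an edge $e$ with
$Q(G-e)>0$.
\end{theo}

\begin{proof}
The members of $\setn_k$ with at most three edges are $Z_2$, $Z_3$ and the
triangle, for which $Q$ equals $x$, $xy$ and $x$. So $G$ has at least four
edges. Choose an edge $e=uv$ with $u$ of maximum degree. Then
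\[
|W(G/e)|\le\max\{|W(G)|,1\}\le k.
\]
Consider the side $B=G-e$, with terminals $u,v$. If it were series, one of
its parts would have at least two edges. The complement of that part,
consisting of the other part and $e$, would have $e$ as a bridge, contrary
to Lemma~\ref{key}. So $B$ is non-separable, and $Q(G-e)>0$.

By (\ref{dc}), $Q(G/e)<0$. Hence $G/e=B/uv$ is separable, and $B$ is
parallel. Lemma~\ref{grow} applies to both parts of $B$, so $G$ arises by
expansions from three edges joining $u$ and $v$.
\end{proof}

\section{Determining $\xi_k$}\label{sec4}

We first turn Theorem~\ref{critical} into a statement about roots.

\begin{lem}\label{roots}
Let $k\ge2$, and let $\lambda\in(1,2)$ be a flow root of a graph in
$\Psi_k$. Then there are a graph $G\in\Theta$ with at most $k$ vertices and
an edge $e$ of $G$ such that $\eta(G)\le\lambda$ and $\eta(G(e))<\lambda$.
\end{lem}

\begin{proof}
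Some block of the given graph has the root $\lambda$, and this block lies
in $\setn_k$. So a critical graph $G$ exists, and $G\in\Theta$ by
Theorem~\ref{critical}. Every member of $\Theta$ other than $Z_3$ has
minimum degree at least $4$, so $|V(G)|\le k$. Take $e$ as in
Theorem~\ref{critical}. At $\lambda$ we have $Q(G)\le0$, and hence
$Q(G(e))<0$ by (\ref{expand}).

Now regard $Q$ as a polynomial in $x$. Since $Q(Z_3)=xy$ and $y=1-x$,
induction with (\ref{expand}) gives $Q(H)\equiv x\pmod{x^2}$ for all
$H\in\Theta$. Thus $Q(G)$ and $Q(G(e))$ are positive for small $x>0$,
and the intermediate value theorem completes the proof.
\end{proof}

\begin{theo}\label{main}
For every $k\ge0$ we have $\xi_k=\eta(\Theta_k)$. Moreover,
$\xi_{k+1}<\xi_k$ whenever $\xi_k<2$.
\end{theo}

\begin{proof}
Since $\Theta_i\subseteq\Psi_k$ for $i\le k$, Lemma~\ref{roots} gives
\begin{equation}\label{min}
\xi_k=\min\{\eta(\Theta_2),\ldots,\eta(\Theta_k)\}\qquad(k\ge2).
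\end{equation}
In particular $2\ge\xi_0\ge\xi_1\ge\xi_2=\eta(Z_3)=2$, which settles the
cases $k\le2$.

Let $k\ge2$. By (\ref{min}), $\xi_{k+1}=\min\{\xi_k,\eta(\Theta_{k+1})\}$.
If $\xi_k=2$, this minimum is $\eta(\Theta_{k+1})$. If $\xi_k<2$, then
(\ref{min}) shows that $\xi_k$ is itself a flow root of a graph in $\Psi_k$.
Lemma~\ref{roots} then supplies $G(e)\in\Psi_{k+1}$ with
$\eta(G(e))<\xi_k$. So $\xi_{k+1}<\xi_k$, and again
$\xi_{k+1}=\eta(\Theta_{k+1})$.
\end{proof}

\begin{theo}\label{values}
We have $\xi_0=\xi_1=\xi_2=2$. The numbers $\xi_3=1.430159\ldots$,
$\xi_4=1.361103\ldots$ and $\xi_5=1.317672\ldots$ are the unique zeros in
$(1,2)$ of
\[
\lambda^3-5\lambda^2+10\lambda-7,\qquad
\lambda^3-4\lambda^2+8\lambda-6,\qquad
\lambda^3-6\lambda^2+13\lambda-9,
\]
respectively.
\end{theo}

\begin{proof}
The first assertion was proved above. The three cubics are $x^2-y^3$,
$2x^2-y^3$ and $x-y^3$. Each increases strictly from $-1$ to a positive
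value as $\lambda$ runs from $1$ to $2$.

Let $T_j$ be $Z_3$ with $j$ of its three edges expanded. The graph $T_1$ is
a triangle with every edge doubled, so its edges are all equivalent under
automorphisms. The graph $T_2$ is a doubled $4$-cycle with a single chord,
and its eight other edges are equivalent; let $f$ be one of them. Thus
\[
\Theta_3=\{T_1\},\qquad\Theta_4=\{T_2\},\qquad\Theta_5=\{T_3,\,T_2(f)\}.
\]
Deleting an unexpanded original edge from $T_0$, $T_1$ or $T_2$ leaves
$Z_2$, $D^+$ or two copies of $D$ with common terminals. For these graphs
$Q$ equals $x$, $xy^2$ and, by (\ref{split}), $x^4+xy^4$.
The graph $T_2-f$ has the split $(D-f,D^+)$. Here $D-f$ has a bridge,
$(D-f)^+$ is a subdivision of $Z_3$, and $D^{++}=T_1$, so
$Q(T_2-f)=yQ(T_1)$. Now (\ref{expand}) yields, in turn,
\begin{align*}
Q(T_1)&=x(y^3-x^2),\\
Q(T_2)&=xy^2(y^3-2x^2),\\
Q(T_3)&=x(y^7-3x^2y^4-x^5)=x(y^3-x)(y^3+x^4),\\
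Q(T_2(f))&=xy\bigl(y^3(y^3-3x^2)+x^4\bigr),
\end{align*}
where the factorization of $Q(T_3)$ uses $x+y=1$. So $\eta(T_1)$,
$\eta(T_2)$ and $\eta(T_3)$ are the zeros of the three cubics.
Finally, for $1<\lambda\le\eta(T_3)$ we have $y^3\ge x$, which forces
$x<1/3$. Then $y^3>3x^2$ and $Q(T_2(f))>0$. Hence
$\eta(\Theta_5)=\eta(T_3)$, and Theorem~\ref{main} applies.
\end{proof}

Theorems~\ref{main} and~\ref{values} together show that
$\xi_2>\xi_3>\xi_4>\cdots$.

\section{Graphs with only real flow roots}\label{sec5}

We need two standard facts. First, if $G_1$ and $G_2$ are obtained from $G$
by shrinking one or the other shore of a $3$-edge-cut to a vertex, then
(see~\cite{jac2})
\begin{equation}\label{three}
(\lambda-1)(\lambda-2)F(G,\lambda)=F(G_1,\lambda)F(G_2,\lambda).
\end{equation}
Indeed, a nowhere-zero $\mathbb Z_p$-flow has $(p-1)(p-2)$ possible
restrictions to the cut, and deletion and contraction of the other edges
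shows that all of them have equally many extensions to $G_i$.

Second, let $G$ be $3$-edge-connected, with $n\ge2$ vertices, $m$ edges and
$\gamma$ edge-cuts of size $3$, and put $r=m-n+1$. Then (see~\cite{kung})
\begin{equation}\label{coeff}
F(G,\lambda)=\lambda^r-m\lambda^{r-1}
+\left(\binom m2-\gamma\right)\lambda^{r-2}-\cdots.
\end{equation}
This is the broken circuit theorem~\cite{rota} for the cocycle matroid:
no broken circuit has fewer than two edges, and exactly $\gamma$ have two,
because distinct $3$-edge-cuts share at most one edge.

The use of these coefficients comes from Kung and Royle~\cite{kung} and
Dong~\cite{dong}. Combining integrality with the inequality of arithmetic
and geometric means is the idea of Zhang and Dong~\cite{zd}, who apply it to
the numbers $\lambda_i-1$, where the $\lambda_i$ are the flow roots. We apply
it to $(\lambda_i-1)(\lambda_i-2)$ instead. This removes their need for
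Wakelin's theorem and for an edge bound from~\cite{real}.

\begin{theo}[Zhang and Dong~\cite{zd}]
If a bridgeless graph has only real flow roots, then they all lie in
$\{1,2,3\}$.
\end{theo}

\begin{proof}
Let $G$ be a counterexample with the fewest edges. Passing to a block, we
may assume that it is non-separable, and clearly it has at least two edges.
If $e$ lay in a $2$-edge-cut, then $F(G)=F(G/e)$; so $G$ is
$3$-edge-connected. By (\ref{three}) and minimality, every $3$-edge-cut has
a shore that spans no edge, and this shore is a single vertex. Hence
$\gamma$ is at most the number of vertices of degree $3$.

By (\ref{coeff}), the roots $\lambda_1,\ldots,\lambda_r$ satisfy
$\sum\lambda_i=m$ and $\sum\lambda_i^2=m+2\gamma$. For
$\mu_i=(\lambda_i-1)(\lambda_i-2)$ we get
\[
\sum\mu_i=2(\gamma-n+1).
\]
Remove all factors $\lambda-1$ and $\lambda-2$ from $F(G,\lambda)$, leaving
a monic integer polynomial $P$ of degree $s\ge1$. The product of the $s$
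non-zero $\mu_i$ is the non-zero integer $P(1)P(2)$. So $\sum|\mu_i|\ge s$,
by the inequality of the means. As $\lambda_i$ is real, $\mu_i\ge-1/4$, and
thus $\mu_i\ge|\mu_i|-1/2$. Summing over the non-zero terms gives
$\sum\mu_i\ge s/2>0$.

Therefore $\gamma\ge n$. It follows that $G$ is cubic, $\gamma=n$ and
$m=3n/2$, whence
\[
\sum(\lambda_i-2)^2=m+2\gamma-4m+4r=4-\frac n2.
\]
The left side exceeds $1$, since $1$ is a root and $s\ge1$. So $n<6$, and
the $3$-edge-connected cubic graph $G$ is $Z_3$ or $K_4$. Their flow
polynomials are $(\lambda-1)(\lambda-2)$ and
$(\lambda-1)(\lambda-2)(\lambda-3)$, a contradiction.
\end{proof}

\end{document}
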